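\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Generalized Assignment in the Random-Order Model]{A Short Proof for Generalized Assignment\\ in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized assignment problem with items that arrive in random order and must be placed or discarded on arrival. Klimm and Knaack proved that it admits a competitive ratio of $(1-\ln 2)/2\approx 1/6.52$. We give a simpler proof, which also raises the ratio to $1/(2e)\approx 1/5.44$. Our algorithm follows the linear programming optimum of the items seen so far, but scales the probability of choosing a bin by the fraction of that bin that is still unreserved. The analysis then reduces to one short induction, which generalizes that of the classical secretary problem. The same induction gives a deterministic $1/e$-competitive algorithm for fractional assignments, a result previously shown for a single bin.
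\end{abstract}

\keywords{Generalized Assignment Problem, Random-Order Model, Knapsack Problem, Secretary Problem}

\maketitle

\section{Introduction}

The classical rule for the secretary problem lets $t$ out of $n$ applicants pass and then hires the first one who beats all predecessors \cite{Dynkin63,Lindley61}. Its analysis rests on one fact: after $\ell\geq t$ rounds, the position is still vacant with probability $t/\ell$. Summing over the rounds with $t\approx n/e$ gives the success probability $1/e$.

We show that the same reasoning works for the \emph{generalized assignment problem} (GAP). Here, there are $m$ bins of known capacities, and $n$ items are presented in uniformly random order. Each item has a value and a size for every bin, which become known when it arrives. It must then be put into a bin with enough room or be discarded for good. An algorithm is \emph{$\alpha$-competitive} if, on every instance, its expected value is at least $\alpha$ times the offline optimum. The main theorem of Klimm and Knaack \cite[Theorem~1]{KK25} states that a randomized algorithm achieves $\alpha=(1-\ln 2)/2\approx 1/6.52$.

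\subsection{Our Contribution and Techniques}

We give a short, self-contained proof of this theorem with the larger constant $1/(2e)\approx 1/5.44$. The algorithm runs in polynomial time. Its guarantee holds for every $n$, without a lower-order term, and even against the fractional optimum.

We keep two ingredients of earlier work. From Kesselheim et al.~\cite{KRTV13,KRTV18} we take the idea of solving the problem on the revealed items in every round and of analyzing the random order from the back. From Klimm and Knaack \cite{KK25} we take a fair coin that decides whether the bins receive the items that fit or only the first item that does not. They relate this device to an algorithm of Han et al.~\cite{HKM15}.

What changes is the control of the capacities. In \cite{KK25}, a bin accepts every proposed item until it overflows. The probability of this event is bounded through the expected size of all tentative assignments and Markov's inequality. This leads to a sum of harmonic numbers, and the result is carried over to a feasible algorithm by a coupling of three algorithms.

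In our algorithm, a bin of which a fraction $r$ is unreserved accepts a proposal with probability $r$. The expected value it gains and the expected capacity it gives up are then both proportional to $r$. Consequently, the expectation of $r$ satisfies a linear recursion, namely that of the vacancy probability in the secretary problem, and it is at least $t/\ell$ after round $\ell$. This is our only lemma. There are no tentative assignments, no tail bound, and no double sum. We also write the coin directly into the algorithm, which makes the coupling unnecessary.

Replacing the random choices by their means gives a deterministic $1/e$-competitive algorithm for fractional GAP. Thus the fractional knapsack theorem of \cite{KK25}, which is proved there with a separate algorithm and analysis, follows from the same lemma and extends to any number of bins. Table~\ref{tab:results} lists the resulting ratios.

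\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Problem} & Earlier work & This paper\\
\midrule
GAP & $1/6.52$ \cite{KK25} & $1/(2e)\approx 1/5.44$ (Theorem~\ref{theo:gap})\\
Knapsack ($m=1$) & $1/5.59$ \cite{BCFT26} & $1/(2e)\approx 1/5.44$ (Theorem~\ref{theo:gap})\\
Fractional GAP & $1/e$ for $m=1$ \cite{KK25} & $1/e$ for all $m$ (Theorem~\ref{theo:fractional})\\
\bottomrule
\end{tabular}
\medskip
\caption{Competitive ratios in the random-order model.}
\label{tab:results}
\end{table}

\subsection{Related Work}

For random-order GAP, Kesselheim et al.~\cite{KRTV18} obtained the ratio $1/8.1$ by treating large and small sizes separately. Naori and Raz \cite{NR19} and Albers et al.~\cite{AKL21} reached $1/6.99$ by handling the two classes in consecutive phases. The overflow approach of \cite{KK25} avoids this separation and was later extended to submodular objectives \cite{KK26}. When all sizes equal the capacities, GAP is edge-weighted bipartite matching, for which Kesselheim et al.~\cite{KRTV13} proved the optimal ratio $1/e$. Our lemma extends their bound on the probability that a vertex is unmatched to arbitrary sizes.

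The case of one bin is the knapsack secretary problem of Babaioff et al.~\cite{BIKK07}. For this case, Balkanski et al.~\cite{BCFT26} recently achieved $1/5.59$ with a three-phase algorithm and a charging argument. They and, independently, Garbea et al.~\cite{GPP26} also showed that $1/e$ is unattainable. For the fractional knapsack problem, the ratio $1/4.39$ of Giliberti and Karrenbauer \cite{GK21} was improved to $1/e$ in \cite{KK25}.

Rejecting feasible items at random in order to protect later ones is a familiar technique in contention resolution. The closest instance known to us is the knapsack scheme of Adamczyk and W{\l}odarczyk \cite{AW18}, in which a small item is accepted if a random point of an interval has not been blocked by earlier items. In that setting, a fractional solution is given in advance.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$. Item $j\in[n]$ has value $v_{i,j}\geq 0$ and size $s_{i,j}\geq 0$ in bin $i\in[m]$. We scale the sizes so that every bin has capacity $1$. A \emph{fractional assignment} is a nonnegative matrix $\x=(x_{i,j})$ with
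\begin{align}
\sum_{j\in[n]} s_{i,j}\,x_{i,j}&\leq 1 &&\text{for all } i\in[m], \tag{C1}\label{eq:C1}\\
\sum_{i\in[m]} x_{i,j}&\leq 1 &&\text{for all } j\in[n], \tag{C2}\label{eq:C2}
\end{align}
and its value is $v(\x)=\sum_{i,j}v_{i,j}\,x_{i,j}$. It is an \emph{assignment} if all entries are $0$ or $1$. For the integral problem we may assume $s_{i,j}\leq 1$, since a pair of larger size occurs in no assignment and its variable can be fixed to $0$ throughout.

For $Q\subseteq[n]$, let $\tilde\x(Q)$ be an optimal fractional assignment of the items in $Q$. Ties are broken in a way that depends only on the set $Q$ and not on the order of arrival.\footnote{For example, sort the items by their values and sizes, run a deterministic polynomial-time LP solver, and average the columns of identical items.} We abbreviate $\tilde\x=\tilde\x([n])$. No assignment has a value larger than $v(\tilde\x)$.

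The algorithm knows $n$ and sees item $\pi(\ell)$ in round $\ell$, where $\pi$ is a uniformly random permutation of $[n]$. Let $Q_\ell=\{\pi(1),\dots,\pi(\ell)\}$. The restriction of $\tilde\x$ to $Q_\ell$ is a fractional assignment, and each item belongs to $Q_\ell$ with probability $\ell/n$. Hence
\begin{equation}\label{eq:sample}
\E\bigl[v(\tilde\x(Q_\ell))\bigr]\geq \frac{\ell}{n}\,v(\tilde\x).
\end{equation}
Throughout, $t=\lfloor n/e\rfloor$. We read $t/t$ as $1$ also when $t=0$, that is, when $n\leq 2$.

\section{The Generalized Assignment Problem}\label{sec:gap}

The following theorem implies \cite[Theorem~1]{KK25}, as $1/(2e)>0.18>(1-\ln 2)/2$.

\begin{theorem}\label{theo:gap}
On every instance of GAP in the random-order model, Algorithm~\ref{alg:gap} returns an assignment $\x$ with $\E[v(\x)]\geq v(\tilde\x)/(2e)$. In particular, it is $1/(2e)$-competitive.
\end{theorem}

\begin{algorithm}[ht]
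\caption{\textsc{ProportionalGAP}}
\label{alg:gap}
\begin{algorithmic}[1]
\Require number of items $n$, bins $[m]$ of capacity $1$, items in random order $\pi$
\Ensure assignment $\x$
\State $\x\gets 0$; \ $r_i\gets 1$ for all $i\in[m]$; \ toss one fair coin
\State discard the first $t$ items
\For{rounds $\ell=t+1,\dots,n$}
  \State $j\gets\pi(\ell)$
  \State select at most one bin, namely bin $i$ with probability $r_i\,\tilde x_{i,j}(Q_\ell)$ \label{line:select}
  \If{a bin $i$ is selected}
    \If{(heads \textbf{and} $s_{i,j}\leq r_i$) \textbf{or} (tails \textbf{and} $s_{i,j}>r_i$)} \label{line:coin}
      \State $x_{i,j}\gets 1$
    \EndIf
    \State $r_i\gets\max\{r_i-s_{i,j},\,0\}$ \label{line:update}
  \EndIf
\EndFor
\State \Return $\x$
\end{algorithmic}
\end{algorithm}

We call $r_i\in[0,1]$ the \emph{residual} of bin $i$. The probabilities in line~\ref{line:select} sum to at most $1$ by \eqref{eq:C2}. An item reserves space in the selected bin whether or not it is assigned, so the selections and the residuals are independent of the coin.

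For a set $Q$ of $\ell\geq t$ items, let $\rho_i(Q)$ be the expected residual of bin $i$ after round $\ell$, given that $Q_\ell=Q$. Now let $\ell>t$ and $j\in Q$, and condition on $Q_\ell=Q$ and $\pi(\ell)=j$. This determines $\tilde\x(Q_\ell)$, while the first $\ell-1$ rounds still present $Q\setminus\{j\}$ in uniformly random order. Bin $i$ therefore enters round $\ell$ with expected residual $\rho_i(Q\setminus\{j\})$, and
\begin{equation}\label{eq:select}
\Prob\bigl[\text{$i$ is selected in round $\ell$}\bigm| Q_\ell=Q,\ \pi(\ell)=j\bigr]=\rho_i(Q\setminus\{j\})\,\tilde x_{i,j}(Q).
\end{equation}

\begin{lemma}\label{lem:residual}
For every bin $i$ and every set $Q$ of $\ell\geq t$ items, $\rho_i(Q)\geq t/\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=t$, the residual is $1$. For $\ell>t$ and given $Q_\ell=Q$, the item $j=\pi(\ell)$ is uniform in $Q$. It lowers $r_i$ only if bin $i$ is selected, and then by at most $s_{i,j}$. By \eqref{eq:select},
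\[
\rho_i(Q)\;\geq\;\frac1\ell\sum_{j\in Q}\rho_i(Q\setminus\{j\})\bigl(1-s_{i,j}\,\tilde x_{i,j}(Q)\bigr)\;\geq\;\frac1\ell\cdot\frac{t}{\ell-1}\cdot(\ell-1)\;=\;\frac t\ell .
\]
The second inequality uses the induction hypothesis together with \eqref{eq:C1}, by which the terms $1-s_{i,j}\,\tilde x_{i,j}(Q)$ are nonnegative and sum to at least $\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gap}]
Each item is assigned at most once. On heads, every item assigned to bin $i$ lowers $r_i$ by exactly its size, so these sizes sum to at most $1$. On tails, an item assigned to bin $i$ sets $r_i$ to $0$. The bin is then never selected again and holds only this item. Thus $\x$ is an assignment.

Whenever a bin is selected, exactly one side of the coin passes the test in line~\ref{line:coin}. By \eqref{eq:select} and Lemma~\ref{lem:residual}, the expected value gained in round $\ell>t$, given $Q_\ell=Q$, is
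\[
\frac12\cdot\frac1\ell\sum_{j\in Q}\sum_{i\in[m]}v_{i,j}\,\rho_i(Q\setminus\{j\})\,\tilde x_{i,j}(Q)\;\geq\;\frac12\cdot\frac{t}{\ell-1}\cdot\frac{v(\tilde\x(Q))}{\ell}.
\]
Averaging over $Q$ with \eqref{eq:sample} and summing over the rounds yields
\[
\E[v(\x)]\;\geq\;\frac{v(\tilde\x)}{2n}\sum_{\ell=t+1}^n\frac{t}{\ell-1}.
\]
This is the sum from the secretary problem, and it is at least $n/e$ for every $n$. Indeed, splitting off the first term and using $\ln y\geq 2-e/y$ and $t\leq n/e<t+1$, we get
\[
\sum_{\ell=t+1}^n\frac{t}{\ell-1}\;\geq\;1+t\ln\frac{n}{t+1}\;\geq\;\frac ne+\Bigl(t+1-\frac ne\Bigr)\Bigl(1-\frac{et}{n}\Bigr)\;\geq\;\frac ne. \qedhere
\]
\end{proof}

\section{The Fractional Problem}

If items may be split, neither the random selection nor the coin is needed.

\begin{theorem}\label{theo:fractional}
There is a deterministic algorithm for fractional GAP in the random-order model whose output $\x$ satisfies $\E[v(\x)]\geq v(\tilde\x)/e$ on every instance.
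\end{theorem}

\begin{proof}
Start with $r_i=1$ for all bins and discard the first $t$ items. When item $j$ arrives in round $\ell>t$, set
\[
x_{i,j}\gets r_i\,\tilde x_{i,j}(Q_\ell)\qquad\text{and then}\qquad r_i\gets r_i-s_{i,j}\,x_{i,j}\qquad\text{for all } i\in[m].
\]
Since $s_{i,j}\,\tilde x_{i,j}(Q_\ell)\leq 1$, the residual $r_i$ stays in $[0,1]$, and it always equals the unused capacity of bin $i$. Hence $\x$ satisfies \eqref{eq:C1} and \eqref{eq:C2}.

Define $\rho_i$ as in Section~\ref{sec:gap}. Given $Q_\ell=Q$ and $\pi(\ell)=j$, the expectation of $x_{i,j}$ is the right-hand side of \eqref{eq:select}. The proof of Lemma~\ref{lem:residual} therefore applies, with equality in its first inequality. So does the value computation for Theorem~\ref{theo:gap}, now without the factor $1/2$.
\end{proof}

For $m=1$, this recovers \cite[Theorem~2]{KK25}. The constant is optimal among deterministic algorithms: by \cite[Theorem~3]{KK25}, no such algorithm is $(1/e+\varepsilon)$-competitive for any $\varepsilon>0$, even with a single bin.

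\end{document}
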